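\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Th}{\mathrm{Th}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NOdM}{Ne\v{s}et\v{r}il and Ossona de Mendez}

\title{Nonrepetitive Coloring Is Exponential in Treewidth\\
and Unbounded Under Polylogarithmic Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex coloring is nonrepetitive if no path shows the same sequence of colors on its first and second halves. The Thue number $\pi(G)$ is the least number of colors in such a coloring of $G$. K\"undgen and Pelsmajer (Discrete Math.\ 2008) proved that $\pi(G)\le 4^t$ for graphs of treewidth $t$, while the known lower bound is quadratic in $t$. For broader sparse classes, Ne\v{s}et\v{r}il, Ossona de Mendez and Wood (Eur.\ J.\ Combin.\ 2012) proved that bounded Thue number forces bounded expansion. Is the Thue number polynomial in the treewidth? Is it bounded on every class of polynomial expansion?

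We answer both questions in the negative. For every $t$ there is a chordal graph of treewidth at most $t$ with $\pi(G)\ge 2^{(t-1)/6}$. Hence the largest Thue number at treewidth $t$ is $2^{\Theta(t)}$. We also construct graphs of arbitrarily large Thue number whose depth-$r$ minors have density $O(\log^6(r+2))$ for all $r$. Both proofs replace an edge by a path for which it is a shortcut.
\end{abstract}

\section{Introduction}\label{sec:intro}

Avoiding repetitions is a classical theme in combinatorics. Thue showed that there are arbitrarily long words over three letters in which no block is immediately repeated~\cite{Thue}. Alon, Grytczuk, Ha{\l}uszczak and Riordan carried the problem over to graphs~\cite{AGHR}. Let $\phi$ be a coloring of the vertices of a graph $G$. A path $v_1\cdots v_{2k}$, with $k\ge1$, is a \emph{repetition} if $\phi(v_i)=\phi(v_{k+i})$ for all $i\le k$. The coloring is \emph{nonrepetitive} if there is no repetition. The \emph{Thue number} $\pi(G)$, also called the nonrepetitive chromatic number, is the least number of colors in a nonrepetitive coloring of $G$.

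The Thue number is bounded on many sparse classes. These include graphs of bounded degree~\cite{AGHR}, graphs of bounded treewidth~\cite{BV,KP}, planar graphs, and every class that excludes a topological minor~\cite{DEJWW}. Sparsity is also necessary, since every class with bounded Thue number has bounded expansion~\cite{NOW}. This suggests a quantitative question.

\medskip
\emph{How does the Thue number of a graph depend on how sparse the graph is?}
\medskip

The basic case is treewidth. K\"undgen and Pelsmajer proved that $\pi(G)\le4^t$ when $G$ has treewidth at most $t$~\cite{KP}. Their colorings are an ingredient of the later bounds for planar graphs and minor-closed classes~\cite{DEJWW}. The best lower bound we know of is $\binom{t+2}{2}$, which comes from forbidding repetitions on two and four vertices~\cite{ACKKR}. For pathwidth, a quadratic number of colors suffices~\cite{DJKW}. Whether a polynomial number suffices for treewidth has remained open (see~\cite{DJKW} and the survey of Wood~\cite{Wood}).

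For general sparse classes, the natural measure is the density $\nabla_r(G)$ of the minors of $G$ at depth $r$. If this density is bounded by a constant independent of $r$, then the class excludes a minor, and its Thue number is bounded. If it may grow superexponentially, then subdivided cliques show that the Thue number can be unbounded~\cite{NOW}. It has been open whether linear, polynomial or even single-exponential growth guarantees a bounded Thue number~\cite{Wood}.

\subsection{Main Result}

We settle both problems.

\paragraph{The informal statement.} Exponentially many colors are needed for graphs of treewidth $t$. The bound of K\"undgen and Pelsmajer is optimal up to the base of the exponential.

\begin{theorem}[Main Theorem]\label{thm:main}
For every integer $t\ge1$ there is a finite chordal graph $G$ of treewidth at most $t$ with
\[
\pi(G)\ \ge\ 2^{(t-1)/6}.
\]
Together with the upper bound $4^t$ of~\cite{KP}, this shows that the largest Thue number of a graph of treewidth at most $t$ is $2^{\Theta(t)}$.
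\end{theorem}

\noindent{\bf Remark:} We do not determine the base, which lies between $2^{1/6}$ and $4$. The proof uses compactness and gives no bound on the size of $G$.

\paragraph{Excluded minors.} A graph of treewidth at most $t$ has no $K_{t+2}$ minor. So the Thue number of $K_h$-minor-free graphs is at least exponential in $h$.

\paragraph{Slowly growing expansion.} The graphs of Theorem~\ref{thm:main} contain large cliques. Our second theorem gives graphs that are very sparse at every depth and still need arbitrarily many colors. All logarithms are to base $2$.

\begin{theorem}[Polylogarithmic expansion]\label{thm:exp}
For every $c$ there is a graph $G$ with $\pi(G)>c$ such that
\[
\nabla_r(G)\ \le\ 24\,\bigl(1+\log(4r+1)\bigr)^6\qquad\text{for all integers } r\ge0 .
\]
Moreover, for every $n\ge1$, every $n$-vertex subgraph of $G$ has treewidth at most $24(1+\log n)^6$.
\end{theorem}

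Thus linear expansion does not bound the Thue number, and neither do strongly sublinear separators. We have not optimized the exponent $6$.

\subsection{Shallow Minors and Grads}

We use the terminology of \NOdM~\cite{NO}.

\begin{definition}
A graph $F$ is a \emph{depth-$r$ minor} of $G$ if there are disjoint sets $B_f\subseteq V(G)$, for $f\in V(F)$, with two properties. Each $G[B_f]$ is connected and has radius at most $r$. For every edge $ff'$ of $F$, some edge of $G$ joins $B_f$ to $B_{f'}$.

The \emph{grad} $\nabla_r(G)$ is the largest value of $|E(F)|/|V(F)|$ over the nonempty depth-$r$ minors $F$ of $G$.
\end{definition}

A class has \emph{bounded expansion} if there is a function $f$ with $\nabla_r(G)\le f(r)$ for all its graphs $G$ and all $r$. It has polynomial, linear or polylogarithmic expansion if $f$ can be chosen with that growth.

\section{Main Ideas}\label{sec:ideas}

We express the sparsity bound for Theorem~\ref{thm:exp} through weighted fraternal extensions, which Paul-Pena and Seshadhri~\cite{PPS} use to analyze sparse graphs one depth at a time. Their subject is homomorphism counting, and their tool is built on the fraternity functions of \NOdM~\cite{NO}.

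\paragraph{Fraternal extensions.} In an oriented graph, an \emph{out-out wedge} is a pair of arcs $z\to u$ and $z\to v$. A fraternal extension adds a shortcut between $u$ and $v$, whose weight is the sum of the two weights, and repeats. The outdegree among arcs of weight at most $r$ then reflects the grads at depth proportional to $r$. The lower bounds of~\cite{PPS} use the opposite operation. Replacing each edge by a long path hides a dense graph from the grads of small depth.

\paragraph{Undoing shortcuts.} In both of our proofs, we view an edge as a shortcut and replace it by a path that it abbreviates. The host graph offers many such paths for each edge, and we choose among them according to their colors. Theorem~\ref{thm:main} undoes one wedge at a time. Theorem~\ref{thm:exp} undoes one weight class at a time, and the weights certify that the result is sparse.

\subsection{Growing a repetition}

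Consider the universal graph of treewidth $t$. It has an orientation of outdegree $t$ to which a fraternal extension adds nothing. For $t\ge2$, each of its edges is the shortcut of infinitely many wedges.

A \emph{threat} is a path $x_1\cdots x_k\,m\,y_1\cdots y_k$ in which $x_i$ and $y_i$ have the same color for every $i$. One more vertex, with the color of $m$, would complete a repetition. To lengthen a threat, we append a vertex $y_{k+1}$ and replace the edge $x_km$ by a wedge $x_kx_{k+1}m$, where $x_{k+1}$ has the color of $y_{k+1}$. The important point is that both new vertices are chosen at the same moment. So the only requirement is that one color be available in two places.

Suppose that most colors are available everywhere. Take two adjacent vertices, each the end of many threats. A suitable common neighbor then inherits two thirds of the threats of both. This lets us double the number of threatened colors for each unit of treewidth.

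\subsection{The obstruction of shrinking palettes}

The coloring can resist by making many colors unavailable, and this is what the coloring of~\cite{KP} does. But that is costly too. For a clique $K$, call the set of colors that occur infinitely often on its common neighbors the \emph{palette} of $K$. If adding two vertices to $K$ can remove more than a quarter of the palette, we move to that larger clique. Otherwise the doubling argument works among the common neighbors of $K$. Each case gains a constant factor for at most two units of treewidth, and one potential function tracks both gains.

\subsection{Long edges that carry little information}

Subdivide each edge of $K_{N,N}$ with $L$ new vertices, and color the result with $c$ colors. If $N\ge2c^{L+2}$, then many subdivided edges show the same word, and four of them form a repetition. This is the argument of~\cite{NOW}. Unfortunately, polynomial expansion requires $L$ to be polynomial in $N$, and then there are far too many words.

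So we need long paths that behave as if few words could be written on them. We achieve this by sharing. We arrange copies of the graph in a tree of depth ten, and let ten edges, one from each level, use the same long middle section. The word on that section cannot say much about all ten edges. In some copy, it says only a tenth as much as it could.

The shared section is attached by connectors. These must be fairly long themselves, to keep the grads small, so we build them recursively in the same way. In the end a path of length at least $2^N$ carries only $o(\log N)$ colors' worth of information.

\section{Related Work}\label{sec:related}

The survey of Wood~\cite{Wood} covers nonrepetitive coloring in detail. Trees have Thue number at most $4$~\cite{BGKNP}, although the list version is unbounded on trees~\cite{FOOZ}. Bar\'at and Varj\'u~\cite{BV} and K\"undgen and Pelsmajer~\cite{KP} independently proved exponential upper bounds in terms of treewidth. Dujmovi\'c, Esperet, Joret, Walczak and Wood~\cite{DEJWW} proved that planar graphs have Thue number at most $768$.

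The closest earlier lower bounds are those of Albertson, Chappell, Kierstead, K\"undgen and Ramamurthi~\cite{ACKKR} for treewidth, and of Ne\v{s}et\v{r}il, Ossona de Mendez and Wood~\cite{NOW} for subdivisions. The former bound concerns star colorings, for which it is tight. Any improvement therefore has to use longer repetitions. The last step of our proof of Theorem~\ref{thm:exp} is the pigeonhole argument of the latter paper.

Several other ingredients have precedents. Passing to a common neighborhood with fewer colors is familiar from exponential lower bounds for oriented colorings of $t$-trees~\cite{Sopena}. Our doubling recursion resembles the construction of graphs of bounded treewidth with large weak coloring numbers~\cite{GKRSS}. Trees of copies of a graph are in the tradition of Zykov~\cite{Zykov} and Burling~\cite{Burling}. Oriented graphs that are closed under fraternal augmentation are the elder graphs of Dvo\v{r}\'ak and T\r{u}ma~\cite{DT}.

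When all arcs of a fraternal extension follow one linear order, its outdegrees give the strong coloring numbers of Kierstead and Yang~\cite{KY}. Zhu related those numbers to grads~\cite{Zhu}. Polynomial expansion is equivalent to having strongly sublinear separators in all subgraphs~\cite{DN}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and words}

Graphs are simple, and they are finite except for the graph $U$ below. Paths have no repeated vertices. The \emph{interior} of a path consists of its vertices other than the ends. We write $[c]=\{1,\dots,c\}$, and $\overline w$ for the reverse of a word $w$.

We use the standard description of treewidth by elimination orders. A graph has treewidth at most $t$ if and only if its vertices can be ordered so that every vertex $v$ reaches at most $t$ earlier vertices by paths whose interior comes after $v$.

\subsection{The universal graph}

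Fix $t\ge1$. Cliques may be empty. Let $U^0$ be the graph with no vertices. To obtain $U^{n+1}$ from $U^n$, add one new vertex with neighborhood exactly $K$ for every clique $K$ of $U^n$ with $|K|\le t$. Let $U=\bigcup_nU^n$. For a clique $K$ of $U$, let $\Gamma(K)$ be the set of vertices outside $K$ that are adjacent to all of $K$. In particular, $\Gamma(\emptyset)=V(U)$.

\begin{fact}\label{fact:U}
The following statements hold.
\begin{enumerate}
\item Every $U^n$ is chordal and has treewidth at most $t$.
\item If $K$ is a clique of $U$ and $|K|\le t$, then $\Gamma(K)$ is infinite.
\item If every $U^n$ has a nonrepetitive coloring with colors in $[c]$, then so does $U$.
\end{enumerate}
\end{fact}
\begin{proof}
In order of creation, the earlier neighbors of each vertex form a clique of size at most $t$. This gives the first statement. Once $K$ exists, it receives a new common neighbor in every round, which gives the second.

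Each $U^n$ has finitely many colorings, and a nonrepetitive coloring of $U^{n+1}$ restricts to one of $U^n$. By K\"onig's lemma, some coloring of $U$ is nonrepetitive on every $U^n$. Every path of $U$ lies in some $U^n$, so this coloring is nonrepetitive.
\end{proof}

\subsection{Typed graphs and their fraternal extensions}

\begin{definition}
A \emph{typed graph} is a graph $H$ with a linear order $<$ on its vertices, in which every edge has a \emph{type} in $\{0,1,2,\dots\}$ and a direction. An edge of type $i$ has \emph{length} $2^i$. The length of a path is the sum of the lengths of its edges.
\end{definition}

Paths may use edges in either direction. The directions only tell us from which end to read a word. When all types are $0$, lengths have their usual meaning.

\begin{definition}
For vertices $u<v$ of a typed graph $H$, let $\omega_H(v,u)$ be the least length of a path from $v$ to $u$ whose interior vertices are all larger than $v$. It is $\infty$ if there is no such path. Put
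\[
\Delta_r(H)=\max_{v}\ \bigl|\{u<v:\ \omega_H(v,u)\le r\}\bigr| .
\]
\end{definition}

Splitting a path at its smallest interior vertex shows that $\omega_H(v,u)$ is the minimum of the length of the edge $vu$, if there is one, and the sums $\omega_H(z,v)+\omega_H(z,u)$ over $z>v$. So $\omega_H$ is the weighted fraternal extension of~\cite{NO,PPS} with every arc pointing to its smaller end. The number $\Delta_r(H)$ is its maximum outdegree among arcs of weight at most $r$.

The next fact is well known (see~\cite{Zhu,BCEJM}). We include the short proof.

\begin{fact}\label{fact:grad}
Let $G$ be a typed graph in which all edges have type $0$. Then $\nabla_r(G)\le\Delta_{4r+1}(G)$, and every $n$-vertex subgraph of $G$ has treewidth at most $\Delta_n(G)$.
\end{fact}
\begin{proof}
Let $F$ be a nonempty depth-$r$ minor of $G$, and let $v_f$ be the smallest vertex of $B_f$. Choose $f$ with $v_f$ largest. For every neighbor $f'$ of $f$, there is a path of length at most $4r+1$ from $v_f$ to $v_{f'}$ inside $B_f\cup B_{f'}$. Let $u$ be the first vertex on it that is smaller than $v_f$. Then $u\in B_{f'}$ and $\omega_G(v_f,u)\le4r+1$. So $f$ has degree at most $\Delta_{4r+1}(G)$. This applies to every subgraph of $F$, and hence $|E(F)|\le\Delta_{4r+1}(G)\,|V(F)|$.

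For the second statement, restrict the order to the subgraph. All its paths have length less than $n$.
\end{proof}

\section{Proving the Treewidth Bound}\label{sec:tw}

Here we derive Theorem~\ref{thm:main} from two lemmas, which are proved in Section~\ref{sec:threats}. Throughout both sections, $\phi\colon V(U)\to[c]$ is a nonrepetitive coloring, and $K$ is a clique of $U$ with $|K|\le t$.

\begin{definition}[Palette]
The \emph{palette} $A(K)$ is the set of colors that occur on infinitely many vertices of $\Gamma(K)$. A clique $K$ with $|K|\le t-2$ is \emph{stable} if
\[
|A(K')|\ \ge\ \tfrac34|A(K)|\qquad\text{for every clique } K'\supseteq K \text{ with } |K'|\le|K|+2 .
\]
\end{definition}

\begin{definition}[Threat]
A \emph{$K$-threat} is a path $x_1\cdots x_k\,m\,y_1\cdots y_k$, with $k\ge0$ and all vertices in $\Gamma(K)$, such that $\phi(m)\in A(K)$ and $\phi(x_i)=\phi(y_i)$ for all $i\le k$. Its \emph{color} is $\phi(m)$. It \emph{ends} at $y_k$, or at $m$ if $k=0$.

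For $v\in\Gamma(K)$, let $\Th_K(v)$ be the set of colors of the $K$-threats that end at $v$. Put
\[
g(K)=\max_{v\in\Gamma(K)}|\Th_K(v)| .
\]
\end{definition}

\begin{lemma}\label{lem:mono}
Let $K\subseteq K'$ be cliques of size at most $t$. Then $\emptyset\ne A(K')\subseteq A(K)$, every $K'$-threat is a $K$-threat, and $1\le g(K')\le g(K)\le c$.
\end{lemma}

\begin{lemma}[Doubling]\label{lem:double}
If $K$ is stable, then there is $v\in\Gamma(K)$ with $g(K)\ge2\,g(K\cup\{v\})$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define the potential $\Phi(K)=g(K)\,|A(K)|^5$. We show by downward induction on $|K|$ that
\begin{equation}\label{eq:pot}
\Phi(K)\ \ge\ 2^{\,t-1-|K|}.
\end{equation}
If $|K|\ge t-1$, this holds because $\Phi(K)\ge1$. Let $|K|\le t-2$. There are two cases.
\begin{itemize}
\item Suppose that $K$ is stable. Take $v$ from Lemma~\ref{lem:double}. With Lemma~\ref{lem:mono} we get $\Phi(K)\ge2\,\Phi(K\cup\{v\})$, and \eqref{eq:pot} follows by induction.
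\item Suppose that $K$ is not stable. Then some clique $K'\supsetneq K$ with $|K'|\le|K|+2$ has $|A(K')|<\frac34|A(K)|$. Since $g(K)\ge g(K')$ and $(4/3)^5>4$, we get
\[
\Phi(K)\ \ge\ 4\,\Phi(K')\ \ge\ 4\cdot2^{\,t-1-|K'|}\ \ge\ 2^{\,t-1-|K|}.
\]
\end{itemize}
Taking $K=\emptyset$ gives $c^6\ge\Phi(\emptyset)\ge2^{t-1}$. So $U$ has no nonrepetitive coloring with fewer than $2^{(t-1)/6}$ colors. By Fact~\ref{fact:U}, the same is true of some $U^n$, which is a finite chordal graph of treewidth at most $t$.
\end{proof}

\section{Threats}\label{sec:threats}

\subsection{Basic properties}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
We have $\Gamma(K')\subseteq\Gamma(K)$, so $A(K')\subseteq A(K)$. Hence every $K'$-threat is a $K$-threat, and $g(K')\le g(K)\le c$. The set $\Gamma(K')$ is infinite and there are finitely many colors, so $A(K')\ne\emptyset$. A single vertex of $\Gamma(K')$ with a color in $A(K')$ is a $K'$-threat, so $g(K')\ge1$.
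\end{proof}

The next claim is the only place where we use that $\phi$ is nonrepetitive.

\begin{claim}\label{clm:block}
If $|K|\le t-1$ and $v\in\Gamma(K)$, then $\Th_K(v)\cap A(K\cup\{v\})=\emptyset$.
\end{claim}
\begin{proof}
Let $P=x_1\cdots x_k\,m\,y_1\cdots y_k$ be a $K$-threat that ends at $v$, and suppose that $\phi(m)\in A(K\cup\{v\})$. Then $v$ has infinitely many neighbors of color $\phi(m)$. Let $z$ be one that is not on $P$. Appending $z$ to $P$ gives a path whose halves $x_1\cdots x_k\,m$ and $y_1\cdots y_k\,z$ have the same colors. This is a repetition.
\end{proof}

The \emph{hinge} $J(P)$ of a threat $P$ is $\{x_k,m\}$ if $k\ge1$, and $\{m\}$ if $k=0$. If $P$ is a $K$-threat, then $K\cup J(P)$ is a clique of size at most $|K|+2$.

\begin{claim}\label{clm:extend}
Let $|K|\le t-2$, and let $P$ be a $K$-threat. Let $w\in\Gamma(K)$ be a vertex that is not on $P$ and is adjacent to the end of $P$. If $\phi(w)\in A(K\cup J(P))$, then the color of $P$ belongs to $\Th_K(w)$.
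\end{claim}
\begin{proof}
Infinitely many vertices of $\Gamma(K\cup J(P))$ have color $\phi(w)$. Choose one, $x$, that is different from $w$ and is not on $P$. It is adjacent to $m$, and also to $x_k$ if $k\ge1$. So
\[
x_1\cdots x_k\,x\,m\,y_1\cdots y_k\,w
\]
is a path in $\Gamma(K)$. It is a $K$-threat of color $\phi(m)$ that ends at $w$.
\end{proof}

\subsection{Merging two families of threats}

\begin{proof}[Proof of Lemma~\ref{lem:double}]
Choose $v\in\Gamma(K)$ with $|\Th_K(v)|=g(K)$, and put $K'=K\cup\{v\}$. Choose $u\in\Gamma(K')$ with $|\Th_{K'}(u)|=g(K')$. By definition $\Th_{K'}(u)\subseteq A(K')$. So Claim~\ref{clm:block} shows that $\Th_K(v)$ and $\Th_{K'}(u)$ are disjoint.

Fix one witnessing threat for each color in these two sets. We obtain a family $\mathcal P$ of $g(K)+g(K')$ threats with distinct colors. Each of them is a $K$-threat that ends at $v$ or at $u$.

Let $B=A(K\cup\{v,u\})$, a subset of $A(K)$. Since $K$ is stable, $|B|\ge\frac34|A(K)|$. Stability also gives, for every $P\in\mathcal P$,
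\[
|B\setminus A(K\cup J(P))|\ \le\ |A(K)\setminus A(K\cup J(P))|\ \le\ \tfrac14|A(K)|\ \le\ \tfrac13|B| .
\]
By averaging, some color $\alpha\in B$ belongs to $A(K\cup J(P))$ for at least two thirds of the threats $P\in\mathcal P$.

Infinitely many vertices of $\Gamma(K\cup\{v,u\})$ have color $\alpha$. Choose one, $w$, that lies on no threat of $\mathcal P$. It is adjacent to both $v$ and $u$. Claim~\ref{clm:extend} now gives
\[
g(K)\ \ge\ |\Th_K(w)|\ \ge\ \tfrac23\bigl(g(K)+g(K')\bigr).
\]
Rearranging, $g(K)\ge2g(K')$.
\end{proof}

\section{Proving the Expansion Bound}\label{sec:exp}

We turn to Theorem~\ref{thm:exp}. For $i\ge1$, define
\[
h(i)=\bigl\lfloor(i-1)^{1/6}\bigr\rfloor,\qquad I_0=0,\qquad
I_i=4I_{h(i)}+\frac{I_{i-1}+2}{5}+1 .
\]
Note that $h(i)\le i-1$. For integers $L\ge0$, we have $h(i)\le L$ exactly when $i\le(L+1)^6$. The number $I_i$ will bound the information carried by an edge of type $i$.

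Let $i\ge1$, and let $H$ be a typed graph whose largest edge type is $i$. In Section~\ref{sec:refine} we define its \emph{refinement} $R_i(H)$, a typed graph whose largest edge type is $i-1$. We show there that refining changes the fraternal extension very little.

\begin{lemma}\label{lem:outdeg}
If $r<2^{h(i)}$, then $\Delta_r(R_i(H))\le\Delta_r(H)$. For all $r$, we have $\Delta_r(R_i(H))\le\Delta_r(H)+22$.
\end{lemma}

The next definition describes how a typed graph appears inside a colored graph.

\begin{definition}[Model]\label{def:model}
Let $G$ be a graph with a coloring $\phi\colon V(G)\to[c]$. A \emph{model} of a typed graph $H$ in $(G,\phi)$ consists of
\begin{itemize}
\item an injective map $\iota\colon V(H)\to V(G)$,
\item pairwise disjoint sets $Z_e\subseteq V(G)\setminus\iota(V(H))$, for $e\in E(H)$, and
\item for each type $j$ that occurs in $H$, a finitely supported probability distribution $D_j$ on words over $[c]$.
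\end{itemize}
An edge $e$, directed from $a$ to $b$, \emph{realizes} a word $w$ if $G$ has a path from $\iota(a)$ to $\iota(b)$ whose interior lies in $Z_e$ and has color sequence $w$. We require that every edge of type $j$ realizes a random word from $D_j$ with probability at least $c^{-I_j}$.
\end{definition}

All edges of a given type must work with the same distribution. The following lemmas are proved in Section~\ref{sec:models}. Let $B_N$ be the typed graph $K_{N,N}$, with any vertex order, in which all edges have type $N$ and are directed from the first side to the second.

\begin{lemma}\label{lem:model}
If $R_i(H)$ has a model in $(G,\phi)$, then so does $H$.
\end{lemma}

\begin{lemma}\label{lem:rep}
If $B_N$ has a model in $(G,\phi)$ and $N\ge2c^{\,I_N+2}$, then $\phi$ has a repetition.
\end{lemma}

\begin{lemma}\label{lem:growth}
For every $c\ge1$ there is an $N$ with $N\ge2c^{\,I_N+2}$.
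\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
We may assume that $c$ is a positive integer. Take $N$ from Lemma~\ref{lem:growth}. Put $H_N=B_N$, and $H_{i-1}=R_i(H_i)$ for $i=N,\dots,1$. Let $G=H_0$. All edges of $G$ have type $0$.

We first bound the fraternal extension of $G$. Let $r\ge1$ and $L=\lfloor\log r\rfloor$. If $L<N$, then $\Delta_r(H_N)=0$. Otherwise $\Delta_r(H_N)\le2N\le2L$. At most $(L+1)^6$ indices $i$ satisfy $2^{h(i)}\le r$. So Lemma~\ref{lem:outdeg} gives
\[
\Delta_r(G)\ \le\ 2L+22(L+1)^6\ \le\ 24(1+\log r)^6 .
\]
Both sparsity statements of the theorem now follow from Fact~\ref{fact:grad}.

Next, let $\phi\colon V(G)\to[c]$ be any coloring. The typed graph $H_0$ has a model in $(G,\phi)$: take the identity map, empty sets $Z_e$, and the distribution concentrated on the empty word. By Lemma~\ref{lem:model}, each of $H_1,\dots,H_N$ has a model in turn. By Lemma~\ref{lem:rep}, $\phi$ has a repetition. Hence $\pi(G)>c$.
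\end{proof}

\section{The Refinement Procedure}\label{sec:refine}

\subsection{The construction}

Let $H$ be a typed graph whose largest edge type is $i\ge1$. We build $R_i(H)$ in three steps.

\paragraph{Halves.} Delete each edge $e$ of type $i$, and add a new isolated vertex $z_e$, called its \emph{midpoint}. Place the midpoints after $V(H)$ in the order. Call the resulting typed graph $H^\circ$. A \emph{half} is a pair $\eps=(a,z_e)$, where $a$ is an end of a deleted edge $e$. We write $a_\eps$ and $z_\eps$ for its two entries, and $\cE$ for the set of halves.

\paragraph{Copies.} For each sequence $\sigma$ of at most nine halves, including the empty sequence, take a separate copy $H^\sigma$ of $H^\circ$. Write $v^\sigma$ for the copy of $v$ in $H^\sigma$.

\paragraph{Bridges.} For each sequence $\lambda=(\eps_1,\dots,\eps_{10})$ of ten halves, add two vertices $p_\lambda$ and $q_\lambda$, and an edge from $p_\lambda$ to $q_\lambda$ of type $i-1$. This is the \emph{bridge} of $\lambda$. For each $j\in[10]$, with $\sigma=(\eps_1,\dots,\eps_{j-1})$, add two \emph{connectors} of type $h(i)$:
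\[
\text{from } a^{\sigma}_{\eps_j} \text{ to } p_\lambda,\qquad\text{and}\qquad
\text{from } q_\lambda \text{ to } z^{\sigma}_{\eps_j}.
\]

To order the vertices, list the copies by nondecreasing length of $\sigma$. Each copy forms an interval, ordered as in $H^\circ$. The bridge vertices come last, with each $p_\lambda$ before $q_\lambda$. The result is a simple typed graph whose largest edge type is $i-1$.

\subsection{The fraternal extension of a refinement}

For a sequence $\sigma$ of at most ten halves, let $V_\sigma$ be the vertex set of all copies and bridges whose index has $\sigma$ as a prefix, including the index $\sigma$ itself. Let $\partial_\sigma$ consist of the vertices $a^\tau_\eps$ and $z^\tau_\eps$ for which $\tau\eps$ is a prefix of $\sigma$. The construction gives three properties.
\begin{enumerate}
\item[(P1)] Every edge that leaves $V_\sigma$ is a connector whose other end is in $\partial_\sigma$. There are at most $20$ vertices in $\partial_\sigma$, and they precede all of $V_\sigma$.
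\item[(P2)] If $|\sigma|\le9$, then $V_\sigma$ is partitioned into $V(H^\sigma)$ and the sets $V_{\sigma\eps}$ for $\eps\in\cE$. The vertices of $H^\sigma$ come first. The only neighbors of $V_{\sigma\eps}$ in $V_\sigma\setminus V_{\sigma\eps}$ are $a^\sigma_\eps$ and $z^\sigma_\eps$.
\item[(P3)] Let $Q$ consist of all copies of midpoints and all vertices $q_\lambda$. Every edge with exactly one end in $Q$ is a bridge edge, and so has length $2^{i-1}$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:outdeg}]
Fix a vertex $v$ of $R_i(H)$, and let $\sigma$ be the index of the copy or bridge that contains it. Let $P$ be a path of length at most $r$ from $v$ to a vertex $u<v$, with all interior vertices larger than $v$. We count the possible vertices $u$.

By (P1), if $P$ leaves $V_\sigma$, then it does so on its last edge, which is a connector, and $u\in\partial_\sigma$. This accounts for at most $20$ vertices $u$, and for none if $r<2^{h(i)}$. From now on, assume that $P$ stays in $V_\sigma$.

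If $v$ is a bridge vertex, then $v=q_\sigma$ and $u=p_\sigma$. This gives one vertex, and it requires $r\ge2^{i-1}\ge2^{h(i)}$.

Otherwise $v$ lies in $H^\sigma$, and by (P2) so does $u$. Again by (P2), each excursion of $P$ out of $H^\sigma$ joins $a^\sigma_\eps$ and $z^\sigma_\eps$ for some half $\eps$. By (P3), such an excursion has length at least $2^{i-1}$. Replace each excursion by one edge $a^\sigma_\eps z^\sigma_\eps$ of length $2^{i-1}$, and identify $H^\sigma$ with $H^\circ$. We obtain a path $P'$ in the graph formed from $H$ by subdividing each edge $e$ of type $i$ at $z_e$ into two edges of length $2^{i-1}$. The path $P'$ runs from $v$ to $u$, has length at most $r$, and has all interior vertices larger than $v$.
\begin{itemize}
\item Suppose that $v$ is a midpoint $z_e$. Its neighbors in the subdivided graph are the two ends of $e$, and both are smaller than $v$. So $u$ is one of these two vertices, and $r\ge2^{i-1}\ge2^{h(i)}$.
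\item Suppose that $v\in V(H)$. Then $u\in V(H)$, because $u<v$. Suppressing the midpoints on $P'$ gives a path of the same length in $H$. So $\omega_H(v,u)\le r$, and there are at most $\Delta_r(H)$ such vertices $u$.
\end{itemize}
In total, there are at most $\Delta_r(H)$ vertices $u$ if $r<2^{h(i)}$, and at most $\max\{\Delta_r(H),2\}+20$ in general.
\end{proof}

\section{From Models to Repetitions}\label{sec:models}

\subsection{Recovering the long edges}

\begin{proof}[Proof of Lemma~\ref{lem:model}]
Fix a model $(\iota,(Z_e),(D_j))$ of $R_i(H)$. We find one copy $H^\sigma$ in which all deleted edges can be restored.

\paragraph{Choosing the copy.} Let $\mu$ be the distribution of a triple $(\alpha,w,\beta)$ with independent entries, where $\alpha$ and $\beta$ are uniform in $[c]$ and $w$ is drawn from $D_{i-1}$. For $\lambda\in\cE^{10}$, let $S_\lambda$ be the set of triples such that $\alpha=\phi(\iota(p_\lambda))$, $\beta=\phi(\iota(q_\lambda))$, and the edge $p_\lambda q_\lambda$ realizes $w$. Put
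\[
\theta=c^{-(I_{i-1}+2)/10}.
\]
Then $\mu(S_\lambda)\ge\theta^{10}$ for every $\lambda$. For a shorter sequence $\sigma$, let $S_\sigma$ be the union of the sets $S_\lambda$ over all $\lambda\in\cE^{10}$ with prefix $\sigma$.

There is a sequence $\sigma$ of length at most nine such that
\begin{equation}\label{eq:stable}
\mu(S_{\sigma\eps})\ \ge\ \theta\,\mu(S_\sigma)\qquad\text{for every }\eps\in\cE .
\end{equation}
Otherwise, start at the empty sequence and append a violating half ten times. This would reach a sequence $\lambda$ with $\mu(S_\lambda)<\theta^{10}$. Fix a sequence $\sigma$ that satisfies \eqref{eq:stable}.

\paragraph{Restoring a half.} For $\eps\in\cE$, let $Y_\eps$ be the union, over all $\lambda\in\cE^{10}$ with prefix $\sigma\eps$, of
\[
\{\iota(p_\lambda),\iota(q_\lambda)\}\ \cup\ Z_{a^\sigma_\eps p_\lambda}\ \cup\ Z_{p_\lambda q_\lambda}\ \cup\ Z_{q_\lambda z^\sigma_\eps}.
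\]
Different halves use different bridges. So the sets $Y_\eps$ are pairwise disjoint. They are also disjoint from $\iota(V(H^\sigma))$, and from $Z_e$ for every edge $e$ of $H^\sigma$.

Draw $(\alpha,w,\beta)$ from $\mu$ conditioned on $S_\sigma$. Draw $w_1$ and $w_2$ from $D_{h(i)}$, independently of each other and of the triple. Let $D^*$ be the distribution of the word $w_1\,\alpha\,w\,\beta\,w_2$. It does not depend on $\eps$.

Fix a half $\eps$. By \eqref{eq:stable}, the triple lies in $S_{\sigma\eps}$ with probability at least $\theta$. In that case choose, as a function of the triple alone, a sequence $\lambda$ with prefix $\sigma\eps$ whose set $S_\lambda$ contains the triple. Given the triple, with probability at least $c^{-2I_{h(i)}}$ the connector $a^\sigma_\eps p_\lambda$ realizes $w_1$ and the connector $q_\lambda z^\sigma_\eps$ realizes $w_2$. The three realizing paths have disjoint interiors that avoid the image of $\iota$, so they join into one path. Thus, with probability at least
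\[
\gamma=\theta\,c^{-2I_{h(i)}},
\]
a word from $D^*$ is the interior color sequence of a path from $\iota(a^\sigma_\eps)$ to $\iota(z^\sigma_\eps)$ with interior in $Y_\eps$.

\paragraph{The model of $H$.} Map each $v\in V(H)$ to $\iota(v^\sigma)$. For an edge of type $j<i$, keep the set assigned to its copy in $H^\sigma$, and keep the distribution $D_j$.

Let $e$ be an edge of type $i$, directed from $a$ to $b$, with halves $\eps=(a,z_e)$ and $\eps'=(b,z_e)$. Assign to it the set
\[
Y_\eps\cup\{\iota(z_e^\sigma)\}\cup Y_{\eps'} .
\]
The sets assigned to the edges of $H$ are pairwise disjoint, and they avoid the image of $V(H)$.

Let $D_i$ be the distribution of $w'\,\zeta\,\overline{w''}$, where $w'$ and $w''$ are drawn from $D^*$, the color $\zeta$ is uniform, and all three are independent. The edge $e$ realizes this word whenever $w'$ works for $\eps$, the word $w''$ works for $\eps'$, and $\zeta=\phi(\iota(z_e^\sigma))$. This happens with probability at least
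\[
\gamma^2/c\ =\ c^{-\left(4I_{h(i)}+(I_{i-1}+2)/5+1\right)}\ =\ c^{-I_i}. \qedhere
\]
\end{proof}

\subsection{Finding the repetition}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
Draw a word $w$ from $D_N$ and two uniform colors $\alpha,\beta$, all independently. Call an edge of $B_N$, directed from $a$ to $b$, \emph{good} if it realizes $w$, $\phi(\iota(a))=\alpha$ and $\phi(\iota(b))=\beta$. Each edge is good with probability at least $c^{-I_N-2}$. So some outcome has at least $N^2c^{-I_N-2}\ge2N$ good edges. Since $B_N$ has $2N$ vertices, the good edges contain a cycle, and its length is at least four.

Let $a,b,a',b',a''$ be consecutive vertices of this cycle, with $a$ on the first side. The four edges between them are distinct, and so are the vertices, except that possibly $a''=a$. Join the four paths that realize $w$ on these edges, and omit the final vertex $\iota(a'')$. The sets $Z_e$ are disjoint and avoid the image of $\iota$, so the result is a path. Its color sequence is
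\[
\alpha\,w\,\beta\,\overline w\ \ \alpha\,w\,\beta\,\overline w ,
\]
which makes it a repetition.
\end{proof}

\subsection{Solving the recurrence}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Let $n_0=0$ and $n_{s+1}=(n_s+1)^6$. Then $n_2=2^6$, and $\log n_s\ge6^{s-1}$ for all $s\ge2$. Let $M_s=\max\{I_i:0\le i\le n_s\}$, so that $M_0=0$. If $1\le i\le n_{s+1}$, then $h(i)\le n_s$. Hence
\[
M_{s+1}\ \le\ 4M_s+\tfrac15M_{s+1}+\tfrac75,\qquad\text{that is,}\qquad M_{s+1}\ \le\ 5M_s+\tfrac74 .
\]
By induction, $M_s\le\frac7{16}(5^s-1)\le5^s$. For all large $s$ we have $6^{s-1}\ge1+(5^s+2)\log c$. For such an $s$, the number $N=n_s$ satisfies $N\ge2c^{\,I_N+2}$.
\end{proof}

\end{document}
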